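\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{properties}[theorem]{Properties}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\panel}[3]{\begin{tikzpicture}
\draw[dashed] (0,0) circle (1.05);
\foreach \a in {-120,0,120}{\draw (0,0)--(\a:#1);\fill (\a:#1) circle (2pt);}
\foreach \a in {-60,60}{\draw (0,0)--(\a:#2);
  \filldraw[fill=white] (\a:#2) circle (2pt);}
\foreach \a/\n in {-120/1,-60/2,0/3,60/4,120/5}{\node at (\a:1.9) {$g_{\n}$};}
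\node at (-1.4,0) {#3};
\end{tikzpicture}}

\title[The Sign of a MacLane Arrangement]
{The Sign of a MacLane Arrangement and Rybnikov's Example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that Rybnikov's two arrangements of thirteen lines,
which share their combinatorics, have non-isomorphic fundamental groups.
It uses neither a presentation of the groups nor a computer. Each MacLane
subarrangement carries a sign, detected by a Massey product modulo~$3$, and
this sign can be read from five points on one complex line. The product of
the two signs depends only on the fundamental group.
\end{abstract}

\maketitle

The combinatorics of a complex line arrangement determines the cohomology
ring of its complement~\cite{OS}. G.~Rybnikov~\cite{Ry} showed that it does
not determine the fundamental group. He glued two MacLane arrangements along
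three concurrent lines, and proved that the group changes when one of the
two is replaced by its complex conjugate.

His argument and the later proofs in~\cite{ACCM,Su} have two steps.
\begin{enumerate}[(R1)]
\item\label{R1}
No isomorphism between the two groups is the identity on homology.
Rybnikov obtains this from presentations of the MacLane groups, through a
long calculation in degree three of the lower central series. Artal, Carmona,
Cogolludo and Marco~\cite{ACCM} use the Alexander invariant, and check by
computer that a system of 137 linear equations in 126 unknowns has no integer
solution. Suciu's recent extension to pro-$3$ completions~\cite{Su} also
relies on a machine computation.

\item\label{R2}
On homology, every isomorphism is a symmetry of the combinatorics, up to
sign. In~\cite{ACCM} an isomorphism is first shown to permute the triple
points. The permutation is then controlled by counting triangles and
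computing ranks of matrices.
\end{enumerate}

We keep this plan and shorten both steps. For~(R\ref{R1}), we evaluate one
explicit $2$-cocycle on pairs of commuting loops. The only geometric
computation is that five lines cut a suitable transversal line in alternating
order. For~(R\ref{R2}), once the triple points are permuted, it is enough to
observe that a space of dimension~$7$ does not contain four independent
planes. The only result on arrangements that we quote is the description of
the cohomology ring.

Several of the ingredients have a history. Rybnikov~\cite{Ry2} interpreted
his invariant as a generalized Massey product over~$\ZZ$. The vanishing cup
product modulo~$3$ on the MacLane arrangement is known from the study of
resonance varieties, see Matei and Suciu~\cite{MS}. Matei~\cite{Ma} found
non-vanishing products $\langle\alpha,\alpha,\beta\rangle$ modulo~$p$ for
full monomial arrangements, starting from presentations of their groups. The
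sum in Proposition~\ref{prop-sign} is akin to the linking invariant of Artal,
Florens and Guerville-Ball\'e~\cite{AFG}, who also use the line joining two
triple points of the MacLane arrangement. With a generalization of that
invariant, Guerville-Ball\'e~\cite{GB} showed that Rybnikov's complements are
not homeomorphic. Finally, the statements of Lemma~\ref{lem-planes} and
Proposition~\ref{prop-rigid}, and the idea of deducing the second from the
first, come from~\cite{Ry,ACCM} (see also~\cite{MB}). Both are proved here in
full.

Section~\ref{sec-defs} describes the arrangements.
Section~\ref{sec-prim} contains a lemma on commuting pairs that holds for all
line arrangements, and Section~\ref{sec-sign} applies it to
Step~(R\ref{R1}). Step~(R\ref{R2}) and the main theorem occupy
Section~\ref{sec-rigid}, where we also note that the same proof gives
Suciu's result.

\section{Setting and Definitions}
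\label{sec-defs}

We begin with the notation for loops and characters, and then give equations
for the arrangements.

\begin{notation}
For an arrangement $L$ of lines in $\PP^2=\PP^2(\CC)$, put
$X_L:=\PP^2\setminus\bigcup L$, $G_L:=\pi_1(X_L)$ and $H_L:=H_1(X_L;\ZZ)$.
Loops are composed from left to right. The group $H_L$ is generated by the
classes $x_\ell$ of the positive meridians, with the single relation
$\sum_{\ell\in L}x_\ell=0$. A \emph{character} with values in a commutative
ring $K$ is a homomorphism $\alpha:G_L\to(K,+)$. It amounts to a family of
values $\alpha(\ell):=\alpha(x_\ell)$ with sum zero.

A singular point $P$ is identified with the set of lines of $L$ through it.
Let $c_P$ be a small positive circle around $P$, in a line through $P$ that
does not belong to~$L$. Its homology class is $x_P:=\sum_{\ell\in P}x_\ell$.
In affine coordinates centered at $P$, it is an orbit of the scalar action of
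$S^1$ on the complement of the lines in a small ball. Hence $c_P\in G_L$ is
well defined up to conjugation, and it commutes with some meridian of each
$\ell\in P$.
\end{notation}

\begin{proposition}[Brieskorn, Orlik--Solomon]
\label{prop-os}
Let $K$ be a commutative ring.
\begin{enumerate}[\rm(1)]
\item\label{os1} $H^2(G_L;K)$ is spanned by cup products of characters.
\item\label{os2} Two characters satisfy $\alpha\cup\beta=0$ in $H^2(G_L;K)$
if and only if $\alpha(x_P)\beta(\ell)=\beta(x_P)\alpha(\ell)$ for every
singular point $P$ and every $\ell\in P$.
\end{enumerate}
\end{proposition}

\begin{proof}
This restates the standard results in~\cite[\S5.4]{OT}. The ring
$H^*(X_L;K)$ is generated in degree one, and $H^2(G_L;K)\to H^2(X_L;K)$ is
injective, as for any connected complex. This gives~(1). The complement of
the cone over $L$ is $X_L\times\CC^*$, and its second cohomology is
$\bigoplus_P\Lambda^2K^P/\partial\Lambda^3K^P$, where $\partial$ is the
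derivation sending each basis vector to~$1$. Since $(\Lambda K^P,\partial)$
is exact, the $P$-component of $\alpha\cup\beta$ vanishes if and only if
$\partial(\alpha|_P\wedge\beta|_P)=\alpha(x_P)\beta|_P-\beta(x_P)\alpha|_P$
does.
\end{proof}

\begin{example}[MacLane arrangements]
\label{ex-maclane}
Let $\omega:=e^{2\pi\sqrt{-1}/3}$, $s=\pm1$ and $\zeta:=\omega^s$. An
\emph{ordered MacLane arrangement of sign $s$} consists of eight labeled
lines which, in some coordinates $[u:v:w]$, are
\begin{equation}
\label{eq-lines}
A_i:\ v=\zeta^iw,\qquad B_j:\ w=\zeta^ju,\qquad C_k:\ u=\zeta^kv,
\end{equation}
where $i,j,k\in\FF_3$ and $k\neq0$. Its eight triple points are
$A:=\{A_0,A_1,A_2\}$, $B:=\{B_0,B_1,B_2\}$ and the $\{A_i,B_j,C_k\}$ with
$i+j+k=0$. Its four double points are $C:=\{C_1,C_2\}$ and the
$\{A_i,B_{-i}\}$. The map
\begin{equation}
\label{eq-plane}
A_i\mapsto(i,1),\qquad B_j\mapsto(j,-1),\qquad C_k\mapsto(k,0)
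\end{equation}
identifies the lines with the non-zero vectors of $\FF_3^2$, and the triple
points with the affine lines that miss the origin. Thus
$\mathrm{GL}_2(\FF_3)$ acts on the combinatorics, transitively on the triple
points. Each line has three triple points, and each triple point shares a
line with all but one of the others.
\end{example}

\begin{remark}
In~\cite{Ry,ACCM} the lines $\ell_0,\dots,\ell_7$ are defined by the forms
\begin{gather*}
z_0,\quad z_1,\quad z_0-z_1,\quad z_2,\quad z_0-z_2,\quad z_2+\zeta z_1,\\
z_2+\zeta z_1-(\zeta+1)z_0,\quad (\zeta+1)z_1+z_2-z_0.
\end{gather*}
Substituting $(z_0,z_1,z_2)=(v-w,\ \zeta^2w-\zeta v,\ \zeta u-w)$ turns them
into $A_0$, $A_1$, $A_2$, $B_1$, $C_2$, $C_1$, $B_2$, $B_0$, in this order.
\end{remark}

\begin{example}[Rybnikov arrangements]
An \emph{ordered Rybnikov arrangement} is a union $R=M_1\cup M_2$ of two
ordered MacLane arrangements, its \emph{halves}, with the same lines
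$A_0,A_1,A_2$ and no other line in common, such that each line of
$M_1\setminus A$ meets each line of $M_2\setminus A$ at a double point
of~$R$. All these arrangements have the same combinatorics. There are fifteen
triple points, five on each $A_i$ and three on each other line.

If the halves have signs $s_1,s_2$, the \emph{type} of $R$ is $s_1s_2$.
Rybnikov's two arrangements, written $R_{\omega,\omega}$ and
$R_{\bar\omega,\omega}$ in~\cite{ACCM}, have types $+1$ and~$-1$.
\end{example}

\begin{lemma}
\label{lem-relabel}
Let $\sigma:R\to R'$ be a bijection of ordered Rybnikov arrangements that
preserves triple points. Then $R'$ can be relabeled, without changing its
type, so that $\sigma$ maps $M_n$ to $M'_n$ \textup($n=1,2$\textup) and
preserves all labels.
\end{lemma}

\begin{proof}
The lines $A_i$ are those with five triple points, so
$\sigma(A_i)=A_{\delta i+t}$ for some $\delta=\pm1$ and $t\in\FF_3$. Among
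the other ten lines, sharing a triple point generates an equivalence relation
with classes $M_n\setminus A$. So we may assume $\sigma(M_n)=M_n'$. The
incidences of Example~\ref{ex-maclane} now force
$\sigma(B_j)=B_{\delta j-t}$ and $\sigma(C_k)=C_{\delta k}$ in each half. In
the coordinates $[u:v:\zeta^tw]$, the lines $A_{\delta i+t}$,
$B_{\delta j-t}$, $C_{\delta k}$ have the equations~\eqref{eq-lines} with
$\zeta^\delta$ in place of $\zeta$. Hence relabeling by $\sigma$ multiplies
both signs by~$\delta$.
\end{proof}

\section{The Primitives of a Cup Product}
\label{sec-prim}

In this section $L$ is any line arrangement, and
$\alpha,\beta:G_L\to\FF_3$ are characters.

\begin{definition}
A \emph{primitive} of $(\alpha,\beta)$ is a function $\theta:G_L\to\FF_3$
such that
\begin{equation}
\label{eq-prim}
\theta(gh)=\theta(g)+\theta(h)+\alpha(g)\beta(h)\qquad(g,h\in G_L).
\end{equation}
An element $c\in G_L$ is \emph{null} if $\alpha(c)=\beta(c)=0$.
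\end{definition}

Equation~\eqref{eq-prim} says that $d\theta=-\alpha\cup\beta$, where
$d\eta(g,h):=\eta(g)+\eta(h)-\eta(gh)$. It also says that
$\left(\begin{smallmatrix}1&\alpha&\theta\\0&1&\beta\\0&0&1
\end{smallmatrix}\right)$
is a homomorphism to the unitriangular group $U_3(\FF_3)$, and null elements
go to the center. This gives the following facts.

\begin{properties}
\label{props}
\leavevmode
\begin{enumerate}
\item\label{p1} A primitive exists if and only if $\alpha\cup\beta=0$ in
$H^2(G_L;\FF_3)$. Two primitives differ by a character.
\item\label{p2} If $c$ is null, then $\theta(c^{-1})=-\theta(c)$, and
$\theta(c)$ depends only on the conjugacy class of~$c$.
\end{enumerate}
\end{properties}

An isomorphism of groups is not known in advance to respect the conjugacy
classes of meridians or of the loops $c_P$. The next lemma allows us to
manage with their homology classes.

\begin{lemma}
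\label{lem-key}
Let $\theta$ be a primitive of $(\alpha,\beta)$. Let $(h,c)$ and
$(\tilde h,\tilde c)$ be two pairs of commuting elements of $G_L$, with $c$
null and $\alpha(h)=1$. If $[\tilde h]=\eps[h]$ and $[\tilde c]=\eps[c]$ in
$H_L$, where $\eps=\pm1$, then $\theta(\tilde c)=\eps\,\theta(c)$.
\end{lemma}

\begin{proof}
The pointwise square of $\alpha$ satisfies
$d(\alpha^2)=-2\,\alpha\cup\alpha=\alpha\cup\alpha$. So the cochains
$\alpha\cup\theta$ and $\alpha^2\cup\beta$ both have coboundary
$\alpha\cup\alpha\cup\beta$, and their difference
\[
\kappa(g,g'):=\alpha(g)\theta(g')-\alpha(g)^2\beta(g')
\]
is a $2$-cocycle. (Up to sign, it represents the Massey product
$\langle\alpha,\alpha,\beta\rangle$.) By
Proposition~\ref{prop-os}(\ref{os1}), we have $\kappa=b+d\eta$ for a bilinear
form $b:H_L\times H_L\to\FF_3$ and a function $\eta:G_L\to\FF_3$. As $d\eta$
is symmetric on commuting pairs,
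\[
\theta(c)=\kappa(h,c)-\kappa(c,h)=b([h],[c])-b([c],[h]).
\]
For $(\tilde h,\tilde c)$ the left side becomes $\eps\,\theta(\tilde c)$,
while the right side is multiplied by $\eps^2=1$.
\end{proof}

\section{Primitives and Isomorphisms of Ordered Arrangements}
\label{sec-sign}

Let $M$ be an ordered MacLane arrangement of sign $s$. The
vectors~\eqref{eq-plane} add up to zero, so their first and second
coordinates define characters $\alpha,\beta:G_M\to\FF_3$. They also add up to
zero at each singular point. Hence every $c_P$ is null, and $(\alpha,\beta)$
has a primitive by Proposition~\ref{prop-os}(\ref{os2}). We shall recover $s$
from its values on $c_A$, $c_B$ and~$c_C$.

\begin{lemma}
\label{lem-five}
There are $g_1,\dots,g_5\in G_M$ such that $g_1,g_3,g_5$ are meridians of the
lines of $B$, $g_2$ and $g_4$ are meridians of $C_s$ and $C_{-s}$
respectively, and, up to conjugation,
\[
c_A^{-1}=g_1g_2g_3g_4g_5,\qquad c_B=g_1g_3g_5,\qquad c_C=g_2g_4.
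\]
\end{lemma}

\begin{figure}[ht]
\panel{1.5}{0.6}{$c_C$}\qquad\qquad\panel{0.6}{1.5}{$c_B$}
\caption{The line $D_r$ for small $r$ (left) and large $r$ (right, rescaled).
Black points lie on lines of $B$, white points on lines of $C$.}
\label{fig}
\end{figure}

\begin{proof}
We have $A=[1:0:0]$, $B=[0:1:0]$ and $C=[0:0:1]$. For real $r\geq0$ let
$D_r:=\{[u:-r:1]\mid u\in\CC\}$. If $r>0$, this affine line meets the
arrangement at five points. The lines of $B$ give the cube roots of unity,
and $C_{\pm s}$ gives $u=-r\omega^{\pm1}$. Their arguments are
\[
-\tfrac{2\pi}3\ (B),\qquad -\tfrac{\pi}3\ (C_s),\qquad 0\ (B),\qquad
\tfrac{\pi}3\ (C_{-s}),\qquad \tfrac{2\pi}3\ (B).
\]
Let $g_1,\dots,g_5$ be the meridians of these points, in this order, joined
to $u=0$ by straight segments (Figure~\ref{fig}). When $r$ varies, each point
stays on its own ray, and the base points $[0:-r:1]$ describe an arc in
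$X_M$. Identifying fundamental groups along this arc, the $g_i$ do not depend
on~$r>0$.

A large circle in $D_r$ represents $g_1\cdots g_5$. It is $c_A^{-1}$, because
$A$ is the point at infinity of~$D_r$.

For $r<\frac12$, the circle $|u|=\frac12$ in $D_r$ represents $g_2g_4$.
Letting $r\to0$ moves it inside $X_M$ to the boundary of a disk in $D_0$ that
meets the arrangement only at $C$. So it is $c_C$.

For $r>2$, the circle $|u|=\frac r2$ in $D_r$ represents $g_1g_3g_5$. Write
it as $\{[u':-1:\frac1r]\mid |u'|=\frac12\}$. Letting $r\to\infty$ moves it
inside $X_M$ to the boundary of a disk in the line $w=0$ that meets the
arrangement only at $B$. So it is $c_B$.
\end{proof}

\begin{proposition}
\label{prop-sign}
Every primitive $\theta$ of $(\alpha,\beta)$ satisfies
\[
\theta(c_A)+\theta(c_B)+\theta(c_C)=s\quad\text{in }\FF_3.
\]
\end{proposition}

\begin{proof}
Expanding the three products by~\eqref{eq-prim}, we get
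\[
\theta(g_1g_3g_5)+\theta(g_2g_4)-\theta(g_1\cdots g_5)
=-\sum_{i<j,\ j-i\text{ odd}}\alpha(g_i)\beta(g_j).
\]
By Lemma~\ref{lem-five} and Property~\ref{props}(\ref{p2}), the left side is
the required sum. Now $\beta(g_j)$ is $0$ for even $j$ and $-1$ for odd $j$.
So only $(i,j)=(2,3),(2,5),(4,5)$ contribute, and the right side is
$s+s-s=s$.
\end{proof}

\begin{theorem}
\label{thm-ordered}
Let $R$ and $R'$ be ordered Rybnikov arrangements with signs $s_1,s_2$ and
$s_1',s_2'$, and let $\ell\mapsto\ell'$ be the bijection preserving halves
and labels. Suppose that an isomorphism $\varphi:G_R\to G_{R'}$ satisfies
$\varphi_*(x_\ell)=\eps x_{\ell'}$ for all $\ell\in R$, where $\eps=\pm1$.
Then $s_n=\eps s'_n$ for $n=1,2$. In particular, $R$ and $R'$ have the same
type.
\end{theorem}

\begin{proof}
Fix the half $M=M_n$. The inclusion $X_R\subset X_M$ induces a map
$G_R\to G_M$ which respects $c_A,c_B,c_C$ and kills the meridians of the five
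lines of $R\setminus M$. We use it to pull back $\alpha$ and $\beta$. Let
$c_1,\dots,c_8\in G_R$ be $c_A,c_B,c_C$ followed by one meridian of each of
those five lines. These elements are null, and they have two further
properties.
\begin{enumerate}[(a)]
\item Every primitive $\theta$ of $(\alpha,\beta)$ on $G_R$ satisfies
$\sum_i\theta(c_i)=s_n$. For a primitive pulled back from $G_M$, this is
Proposition~\ref{prop-sign}. Adding a character does not change the sum,
since $\sum_i[c_i]=\sum_{\ell\in R}x_\ell=0$.
\item Each $c_i$ commutes with a meridian $h_i$ such that $\alpha(h_i)=1$.
For $c_A,c_B,c_C$ take meridians of $A_1,B_1,C_1$. For the others take
meridians of $B_1$, which meets each line of $R\setminus M$ at a double
point.
\end{enumerate}
Define $\alpha',\beta',c'_i,h'_i$ in the same way from $M'_n\subset R'$, and
choose a primitive $\theta'$ of $(\alpha',\beta')$. Since
$\alpha'\circ\varphi=\eps\alpha$, $\beta'\circ\varphi=\eps\beta$ and
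$\eps^2=1$, the function $\theta'\circ\varphi$ is a primitive of
$(\alpha,\beta)$. Lemma~\ref{lem-key} applies to the pairs $(h'_i,c'_i)$ and
$(\varphi(h_i),\varphi(c_i))$. Together with~(a), it gives
\[
s_n=\sum_i\theta'(\varphi(c_i))=\eps\sum_i\theta'(c'_i)=\eps s'_n
\]
in $\FF_3$, and therefore as signs.
\end{proof}

\section{Homological Rigidity and Fundamental Groups}
\label{sec-rigid}

It remains to show that, after relabeling, every isomorphism satisfies the
hypothesis of Theorem~\ref{thm-ordered}. Let $R$ be a Rybnikov arrangement.

\begin{notation}
For a triple point $P$, let $V_P\subset H^1(G_R;\QQ)$ be the plane of
characters that vanish on all lines outside~$P$. For
$y=\sum_m y_mx_m\in H_R$, let $N(y)$ be the set of triple points $P$ such
that $y$ does not annihilate $V_P$. Thus $P\notin N(y)$ if and only if the
three coefficients $y_m$, $m\in P$, are equal.
\end{notation}

\begin{lemma}
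\label{lem-planes}
The two-dimensional subspaces of $H^1(G_R;\QQ)$ on which the cup product
vanishes are exactly the fifteen planes $V_P$.
\end{lemma}

\begin{proof}
The cup product vanishes on $V_P$ by Proposition~\ref{prop-os}(\ref{os2}).
Conversely, a basis of such a subspace assigns to each line $\ell$ a vector
$e(\ell)\in\QQ^2$, and these vectors span $\QQ^2$. By the same proposition,
$\det\big(e(\ell),\sum_{m\in P}e(m)\big)=0$ whenever $\ell\in P$. So if
$e(\ell)$ and $e(m)$ are independent, the vectors at $\ell\cap m$ add up to
zero. This point is then triple, and its vectors are pairwise independent.
Call such a point \emph{active}. There is an active point $P$, and we must
show that $e$ vanishes outside~$P$.

We first prove this within any half containing $P$. By the symmetry of its
combinatorics we may suppose $P=A$. Put $a_i:=e(A_i)$, so that
$a_0+a_1+a_2=0$. The double points give $e(B_{-i})=\lambda_ia_i$ with
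$\lambda_i\in\QQ$. The vectors at the triple point
$T_i:=\{A_{i-1},B_{-i},C_1\}$ are $a_{i-1}$, $\lambda_ia_i$ and $e(C_1)$.
Suppose $\lambda_i\neq0$. Then $T_i$ is active, so $e(C_1)$ is independent of
$a_i$, and $T_{i+1}$ is active too. Hence
\[
a_{i-1}+\lambda_ia_i=-e(C_1)=a_i+\lambda_{i+1}a_{i+1}
=-\lambda_{i+1}a_{i-1}+(1-\lambda_{i+1})a_i.
\]
Thus $\lambda_i\neq0$ implies $\lambda_i=2$ and $\lambda_{i+1}=-1$. Applied
to $i+1$, this yields $2=-1$, a contradiction. So $e$ vanishes on $B$, and no
point $\{A_i,B_j,C_k\}$ is active. Each $e(C_k)$ is then a multiple of every
$a_i$, and must be zero.

If $P$ lies in both halves, we are done. Otherwise $P$ contains two lines
that belong to one half only. Their vectors are independent, and each of the
five lines outside that half meets both at double points. So $e$ vanishes on
those five lines as well.
\end{proof}

\begin{proposition}
\label{prop-rigid}
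Let $\varphi:G_R\to G_{R'}$ be an isomorphism between the groups of two
Rybnikov arrangements. There are a sign $\eps$ and a bijection
$\sigma:R\to R'$ preserving triple points such that
$\varphi_*(x_\ell)=\eps x_{\sigma(\ell)}$ for all $\ell\in R$.
\end{proposition}

\begin{proof}
The set $N(x_\ell)$ consists of the triple points on $\ell$. It has three or
five elements, and the sum of the corresponding planes is direct, because the
sets $P\setminus\{\ell\}$ are disjoint. By Lemma~\ref{lem-planes},
$\varphi^*$ matches the planes of $R'$ with those of $R$. So $N(y)$ has the
same two properties, where $y:=\varphi_*(x_\ell)$.

The eight planes of a half lie in the $7$-dimensional space of characters
supported on that half. Hence at most three of its triple points are in
$N(y)$, and the coefficients of $y$ are constant on each of at least five
others. These constants agree, since a triple point of the half shares a line
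with all but one of the rest. Moreover, five triple points cover at least
seven of the eight lines, since any two lines together carry at least five of
the eight triple points. So on each half the coefficients of $y$ are equal,
with at most one exception.

As the halves share three lines, the common value is the same for both.
Subtracting a multiple of $\sum_m x_m=0$, we may assume that it is zero. Then
$y$ involves at most one line of each half. If it involved two different
lines, neither would belong to $A$, and $N(y)$ would have six elements.
Therefore $\varphi_*(x_\ell)=\eps_\ell x_{\sigma(\ell)}$ for some line
$\sigma(\ell)$ and some integer~$\eps_\ell$.

Since $\varphi_*$ is an isomorphism, $\sigma$ is a bijection and each
$\eps_\ell$ is a unit. The relation
$\sum_\ell\eps_\ell x_{\sigma(\ell)}=0$ makes all the $\eps_\ell$ equal.
Finally, $\sigma$ preserves triple points because they are the supports of
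the planes~$V_P$.
\end{proof}

The two steps now combine to give Rybnikov's theorem.

\begin{theorem}
\label{thm-main}
Rybnikov arrangements of opposite types have non-isomorphic fundamental
groups. In particular,
\[
\pi_1\big(\PP^2\setminus\textstyle\bigcup R_{\omega,\omega}\big)\not\cong
\pi_1\big(\PP^2\setminus\textstyle\bigcup R_{\bar\omega,\omega}\big).
\]
\end{theorem}

\begin{proof}
Let $\varphi:G_R\to G_{R'}$ be an isomorphism. By
Proposition~\ref{prop-rigid} and Lemma~\ref{lem-relabel}, we can relabel
$R'$, keeping its type, so that $\varphi_*(x_\ell)=\eps x_{\ell'}$ for all
$\ell$. By Theorem~\ref{thm-ordered}, the types of $R$ and $R'$ agree.
\end{proof}

\begin{remark}
Rybnikov also separates the quotients $G_R/\gamma_4(G_R)$ by the fourth term
of the lower central series, and Suciu~\cite{Su} separates their pro-$3$
completions $\Gamma_R$. Our proof gives both results, because it applies to
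an isomorphism $\varphi:\Gamma_R\to\Gamma_{R'}$ with two adjustments.

First, two characters $G_R\to\ZZ_3$ have zero cup product exactly when they
form the superdiagonal of a homomorphism to $U_3(\ZZ_3)$. This is a pro-$3$
group of class two, so the condition depends only on $\Gamma_R$. The proofs
of Lemma~\ref{lem-planes} and Proposition~\ref{prop-rigid} then work over the
$3$-adic numbers, and give $\varphi_*(x_\ell)=\eps x_{\sigma(\ell)}$ with
$\eps\in\ZZ_3^\times$.

Second, the cocycle $\kappa-b$ in Lemma~\ref{lem-key} comes from the image of
$G_R$ in $U_3(\FF_3)\times H_R/3H_R$, a finite $3$-group of class at most
two. The function $\eta$ defines a lift of $G_R$ to the corresponding central
extension by $\FF_3$, which has class at most three. Hence $\alpha$, $\beta$,
$\theta$ and $\eta$ all extend continuously to $\Gamma_R$, and the identity
$\kappa=b+d\eta$ persists by density. So Lemma~\ref{lem-key} and
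Theorem~\ref{thm-ordered} hold for these groups, with $\eps$ read
modulo~$3$.
\end{remark}

\end{document}
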